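\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{maintheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newenvironment{demo}{\noindent\textit{Proof.}~}{\hfill QED\medskip}

\newcommand{\m}{\mathfrak m}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\s}{\mathfrak s}
\newcommand{\dd}{\mathfrak d}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\csp}{\mathfrak{csp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Der}{Der}

\begin{document}
\title{Symplectic representations with coisotropic orbits}
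\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Slupinski and Stanton proved that the nonzero orbits of a special symplectic representation are coisotropic, and conjectured the converse. We settle this question in every characteristic other than $2$ and $3$, by determining all Lie subalgebras of $\fsp(V)$ whose nonzero orbits over the algebraic closure are coisotropic. For absolutely irreducible representations the converse holds with exactly one exception, the Witt algebra acting in dimension four in characteristic five. The reducible representations form a short list, most of whose members are counterexamples. It follows that every special symplectic representation integrates to a reductive group over its ground field. The method also shows that a nonlinear smooth Legendrian variety cut out by quadrics is subadjoint in all these characteristics.
\end{abstract}
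\maketitle

\section{Introduction}

Binary cubics, three-forms in six variables, half-spinors in twelve dimensions and the $56$-dimensional module of $E_7$ are instances of a single algebraic structure. It has appeared as a ternary product used to construct simple Lie algebras \cite{Fa}, and as the curvature identity of torsion free symplectic connections with special holonomy \cite{CS}. Slupinski and Stanton \cite{SS} call it a special symplectic representation (SSR) and study it over an arbitrary field $k$ of characteristic not $2$ or $3$. They prove that if a Lie algebra $\m$ acts on $V$ by an SSR, then the orbit $\m v$ is coisotropic for every $v\neq0$. They conjecture that this property characterises SSRs \cite[Conjecture 3.2]{SS}.

Some qualification is needed. Coisotropy survives when $\m$ is enlarged, so the stabiliser of a Lagrangian subspace is a counterexample. Over a field which is not algebraically closed, the orbits which fail to be coisotropic may have no rational points. We therefore call $(\m,V)$ \emph{totally coisotropic} if all nonzero orbits are coisotropic over $\bar k$. Every SSR has this property. Our main result determines all representations which have it, with no assumption on $\m$.

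\begin{maintheo}
Let $(V,\omega)$ be a symplectic space of dimension $2n$ and let $\m\subseteq\fsp(V)$ be a Lie subalgebra.

\smallskip\noindent
(a) Suppose $V$ is absolutely irreducible. Then $(\m,V)$ is totally coisotropic iff either it is an SSR, or ${\rm char}\,k=5$ and over $\bar k$ it is the representation of the Witt algebra $\Der(\bar k[t]/t^5)$ on $(\bar k[t]/t^5)/\bar k$. The latter is not an SSR.

\smallskip\noindent
(b) Suppose $V$ is not absolutely irreducible. Then $(\m,V)$ is totally coisotropic iff over $\bar k$ there is a Lagrangian splitting $V=L\oplus L^*$ for which $\m$ is one of:
\begin{itemize}
\item $\fgl(L)$;
\item $\fsl(L)$, with $n\ge3$;
\item $\h\ltimes S^2L$, where $\h\ne0$ is $\fgl(L)$, $\fsl(L)$, $\csp(L)$ or $\fsp(L)$.
\end{itemize}
The SSRs in this list are $\fgl(L)$ and, when $n+2=0$ in $k$, $\fsl(L)$.
\end{maintheo}

The exception has a Lie-theoretic meaning. SSRs come from the Heisenberg gradings of the classical simple Lie algebras. The Witt representation comes in the same way from the depth two grading of the Melikyan algebra, which exists only in characteristic five \cite{Me,Ku}.

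We prove more than (a). Over $\bar k$, an irreducible symplectic representation whose nonzero orbits merely have dimension at least $n$ is an SSR, the Witt representation, or one of the following (Theorem \ref{half}):
\begin{equation}\label{three}
\fso(11)\ \text{on}\ k^{32},\qquad \fsl(2)\oplus\fso(7)\ \text{on}\ k^2\otimes k^8,\qquad \fsl(2)\oplus\g_2\ \text{on}\ k^2\otimes k^7 .
\end{equation}

For complex reductive groups, the representations whose generic orbit is coisotropic were classified by Knop \cite{Kn} and Losev \cite{Lo}. Homogeneous Legendrian varieties were studied by Landsberg and Manivel \cite{LM} and by Buczy\'nski \cite{Bu}. Over $\mathbb C$, part (a) can be extracted from their lists. In characteristic $p$ there is no group at the outset, and $\m$ could be built from Lie algebras of Cartan type. The main work is to exclude these. We do so by studying Kostrikin's sandwich elements through the projective geometry of the zero set of the moment map. A sandwich must have rank one, and a sandwich of rank one forces the equation $20=0$. If there are no sandwiches, a theorem of Premet provides a root system, and we construct the quadratic covariant uniformly. The classification of simple modular Lie algebras is not used.

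There are two geometric consequences, given in the last section. The first is that every SSR integrates to a reductive group over $k$, a point left open in \cite[\S3.1]{SS}. The second extends to characteristic $p\ge5$ the theorem of Buczy\'nski \cite{Bu} that nonlinear smooth Legendrian varieties defined by quadrics are subadjoint.

\medskip
{\it In all that follows $k$ has characteristic $p=0$ or $p\ge5$, and vector spaces are finite-dimensional.}

\section{Special symplectic representations and coisotropy}

\subsection{Definition and background}

\begin{defi}[\cite{SS}]
A Lie subalgebra $\m\subseteq\fsp(V)$ defines an SSR if there is an $\m$-equivariant symmetric bilinear map $B:V\times V\to\m$ such that
\begin{equation}\label{ssr}
2B(u,v)w-2B(u,w)v=2\omega(v,w)u-\omega(u,v)w+\omega(u,w)v
\end{equation}
for all $u,v,w\in V$. The quadratic covariant is $\mu(v)=B(v,v)$.
\end{defi}

These conditions are inhomogeneous linear equations for $B$. Hence $(\m,V)$ is an SSR iff it becomes one over $\bar k$. We use two facts about SSRs from \cite[Theorem 3.1 and proof of Corollary 2.4]{SS}: the nonzero orbits are coisotropic, and
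\begin{equation}\label{sym}
\omega(B(u,u')v,v')=\omega(B(v,v')u,u').
\end{equation}
In particular an SSR is totally coisotropic, and it suffices to prove the main theorem over $\bar k$.

We identify $S^2V$ with $\fsp(V)$ by letting $uu'$ act as $v\mapsto\frac12(\omega(u,v)u'+\omega(u',v)u)$. The stabiliser of a Lagrangian subspace $L$ is then $\fgl(L)\ltimes S^2L$. A \emph{sandwich} of a Lie algebra is an element $c\ne0$ with $(\ad c)^2=0$.

\begin{lem}\label{obstr}
Let $(\m,V)$ be an SSR.

\noindent(i) Let $I$ be an isotropic subspace with $\omega(\m I,I)=0$. Then $B(I,I)=0$, and for $u,u'\in I$ and $v\in V$,
$$2B(u,v)u'=2\omega(v,u')u+\omega(v,u)u'.$$

\noindent(ii) If $c\in\m$ satisfies $c^2=0$ and $c\m c=0$, then $c=0$.
\end{lem}

\begin{demo}
Part (i) follows from \eqref{sym} and \eqref{ssr}. For (ii), apply (i) to $I=\im c$ and let $u=cz$. By equivariance $c$ commutes with $B(u,v)$. Their product is thus self-adjoint for $\omega$, so
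$$0=2\omega(B(u,v)cz,z)=3\omega(v,cz)\,\omega(cz,z)$$
for all $v,z$. Hence $\omega(cz,z)=0$ for all $z$, and $c=0$.
\end{demo}

\subsection{Examples}

\begin{ex}\label{redex}
The algebra $\fgl(L)$ acting on $L\oplus L^*$ is an SSR \cite[Example 6.2]{SS}.

The orthogonal of $\fsl(L)(u,\xi)$ consists of the pairs $(u',\xi')$ for which $u\otimes\xi'+u'\otimes\xi\in{\rm End}(L)$ is a scalar. If $n\ge3$ this scalar must be zero, so the orbits of $\fsl(L)$ are those of $\fgl(L)$. By Lemma \ref{obstr}(i), any $B$ for one of these two algebras vanishes on $L\times L$ and $L^*\times L^*$, and $2B(u,\xi)$ has trace $(n+2)\omega(\xi,u)$ on $L$. Hence $\fsl(L)$ is an SSR iff $n+2=0$ in $k$.

Let $\m=\h\ltimes S^2L$ be as in the main theorem. Every nonzero orbit contains $L$, so is coisotropic. Lemma \ref{obstr}(ii), applied to $c\in S^2L$, shows that this is not an SSR.
\end{ex}

\begin{ex}\label{witt}
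Let $p=5$, $O=k[t]/t^5$ and $V=O/k$. Let $\omega(f,g)$ be the coefficient of $t^4$ in $fg'$. No derivative has a $t^4$ term, so $\omega$ is a well defined alternating form, and it is clearly nondegenerate. It is invariant under the Witt algebra $\m=O\,\partial_t$, because $af'g'+f(ag')'=(afg')'$.

If the lowest nonconstant term of $f$ has degree $j$, then $\m f$ is the image of $t^{j-1}O$. This is $V$ for $j\le2$, a hyperplane for $j=3$, and the Lagrangian plane $\langle t^3,t^4\rangle$ for $j=4$. So the representation is absolutely irreducible and totally coisotropic. The element $c=t^4\partial_t$ acts with rank one and satisfies $c^2=0$ and $c\m c=0$. It is therefore a sandwich, and $(\m,V)$ is not an SSR.
\end{ex}

\begin{ex}
Rational points alone do not suffice in part (a) of the main theorem. The compact group $G_2$ is transitive on orthonormal pairs in $\mathbb R^7$. Hence $\fsl(2,\mathbb R)\oplus\g_2$ has the same orbits in $\mathbb R^2\otimes\mathbb R^7$ as the SSR $\fsl(2,\mathbb R)\oplus\fso(7)$ of \cite[Example 6.3]{SS}. Its nonzero real orbits are thus coisotropic. It is not an SSR, by Proposition \ref{notcoiso} below.
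\end{ex}

\section{Minimal orbits and sandwiches}

\subsection{Lagrangian orbits}

In Sections 3 to 5 the field $k$ is algebraically closed. Let
$$Z=\{v\in V:\ \omega(xv,v)=0\ \ \forall x\in\m\}$$
be the zero set of the moment map. For $x,y\in\fsp(V)$ we have
\begin{equation}\label{kks}
2\omega(xv,yv)=\omega([x,y]v,v),
\end{equation}
so $\m v$ is isotropic when $v\in Z$.

\begin{defi}
The pair $(\m,V)$ is \emph{admissible} if $V$ has no nonzero invariant isotropic subspace and $\Lambda_v:=\m v$ is Lagrangian for every nonzero $v\in Z$.
\end{defi}

In this case $v\in\Lambda_v^\perp=\Lambda_v$. An irreducible representation whose nonzero orbits have dimension at least $n$ is admissible. {\it Until the end of \S4.2, $(\m,V)$ is admissible.}

\begin{lem}\label{dec}
The module $V$ is an orthogonal sum of pairwise nonisomorphic irreducible symplectic submodules $W_i$. The centraliser of $\m$ in $\fsp(V)$ is zero.
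\end{lem}

\begin{demo}
For any submodule $W$, the submodule $W\cap W^\perp$ is isotropic and hence zero. This gives the decomposition. If $\phi:W_i\to W_j$ were an isomorphism with $i\ne j$, then by Schur's lemma a suitable multiple of $\phi$ would have isotropic graph. An element of the centraliser therefore acts on $W_i$ by a scalar in $\fsp(W_i)$, which is zero.
\end{demo}

The next lemma is an infinitesimal counterpart of Zak's theorem on the finiteness of Gauss maps.

\begin{lem}\label{gauss}
Let $v\in Z$ be nonzero. Then $\m\Lambda_v=v^\perp$, and $\Lambda_v$ and $kv$ have the same stabiliser in $\m$.
\end{lem}

\begin{demo}
Write $\Lambda=\Lambda_v$, let $\mathfrak p$ be its stabiliser, and set
$$\Gamma=(\m\Lambda)^\perp=\{u\in V:\ \m u\subseteq\Lambda\}.$$
Then $v\in\Gamma\subseteq\Lambda$. A nonzero $u\in\Gamma$ lies in $Z$, so $\m u=\Lambda$. For $x,y\in\m$ we have $xyu\equiv yxu$ modulo $\Lambda$. Hence $x\in\mathfrak p$ iff $xu\in\Gamma$.

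Thus $x\mapsto xu$ is an isomorphism $\m/\mathfrak p\to\Lambda/\Gamma$ for every nonzero $u\in\Gamma$. These spaces are nonzero, since $\Lambda$ is not invariant. The determinant of this map is a form of positive degree on $\Gamma$ with no nontrivial zero. So $\Gamma=kv$.
\end{demo}

\subsection{The rank of a sandwich}

If $p=0$ then $\m$ is semisimple by Lemma \ref{dec}, and has no sandwiches. For the rest of this section $p\ge5$ and $c$ is a sandwich of $\m$.

\begin{lem}\label{square}
We have $c^2=0$ and $c\m c=0$.
\end{lem}

\begin{demo}
The element $c^p\in\fsp(V)$ commutes with $\m$, so it is zero. Let $c^s\ne0=c^{s+1}$, and let $v\in\im c^s$ be nonzero. For $x\in\m$ the element $d=[c,x]$ commutes with $c$, so $0=[c^{s+1},x]=(s+1)dc^s$. Also $cxv=dv$. Therefore
\begin{equation}\label{kill}
c^2xv=0,\qquad (s+1)\,cxv=0 .
\end{equation}

If $s\ge2$, then $v\in\im c^2$ and $\m v\subseteq\Ker c^2=(\im c^2)^\perp$. So $v\in Z$, and $\Ker c^2$ contains the Lagrangian $\Lambda_v$. It then contains its orthogonal $\im c^2$, which gives $c^4=0$.

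In all cases $s+1\le4$, so \eqref{kill} gives $\m v\subseteq\Ker c$. The same argument now shows that $\im c\subseteq\Ker c$. Hence $s=1$ and $\m\im c\subseteq\Ker c$.
\end{demo}

\begin{prop}\label{rankone}
The sandwich $c$ has rank one.
\end{prop}

\begin{demo}
Suppose that $I=\im c$ has dimension at least two. We have $\omega(\m I,I)=0$, so $I\subseteq Z$. For $u,u'\in I$ define a bilinear form on $\m$ by
$$q_{u,u'}(x,y)=\omega(xu,yu').$$
It is symmetric because $\omega(u,[x,y]u')=0$. It is bilinear in $(u,u')$, and $q_{u,u}=0$.

We claim that $q_{u,u'}$ has the same rank for all independent $u,u'$. This rank is $n-\dim(\Lambda_u\cap\Lambda_{u'})$. A vector of $\Lambda_u\cap\Lambda_{u'}$ is orthogonal to $\m w$, and so lies in $\Lambda_w$, for every nonzero $w\in\langle u,u'\rangle$. Now the spaces $\Lambda_w$ form a subbundle $\mathcal L$ of $V\otimes\mathcal O$ on $\mathbb P(I)$, and $\mathcal L$ is a quotient of $\m\otimes\mathcal O(-1)$. On any line it is therefore $\mathcal O^{n-b}\oplus\mathcal O(-1)^b$, where $b=-\deg\mathcal L$ does not depend on the line. The intersection of its fibres along the line is its space of sections, which has dimension $n-b$. So the rank is $b$.

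Let $x\in\m$. Expanding $c\,((\ad x)^4c)\,c=0$ with Lemma \ref{square} gives
\begin{equation}\label{four}
cx^2cx^2c=0 .
\end{equation}
Fix a nonzero $u\in I$. By \eqref{four} the polynomial function $x\mapsto\omega(x^2u,cx^2u)$ vanishes on $\m$. Differentiating at $x$ in the direction $y$, we obtain
$$q_{u,u'}(x,y)=0\quad\forall y\in\m,\qquad\text{where }u'=cx^2u .$$

Suppose $u'\notin ku$, and let $u''\in I$. Every member of the pencil $q_{u,u'}+tq_{u,u''}$ has rank at most $b$, which is the rank of $q_{u,u'}$. The coefficient of $t$ in its minors of order $b+1$ shows that $q_{u,u''}$ restricts to zero on the radical of $q_{u,u'}$. Thus $\omega(x^2u,u'')=-q_{u,u''}(x,x)=0$ for all $u''\in I$. This means that $x^2u\in\Ker c$, so $u'=0$, a contradiction.

Hence $cx^2u\in ku$, and then $cx^2u=0$ by \eqref{four}. Polarising, and using $c[x,y]u=0$, we get $cxyu=0$ for all $x,y\in\m$. By Lemma \ref{gauss}, $c$ vanishes on the hyperplane $u^\perp$. This contradicts $\dim I\ge2$.
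\end{demo}

\subsection{The Witt algebra}

\begin{theo}\label{sandwich}
If an admissible $\m$ contains a sandwich, then $p=5$ and $(\m,V)$ is isomorphic to the representation of Example \ref{witt}.
\end{theo}

\begin{demo}
By Proposition \ref{rankone} we can write $c=u^2\in S^2V$ with $u\in Z$. The linear form $\phi=\omega(\cdot,u)$ vanishes on $u$, on $\m u$ and on $\m\m u$. So
$$C(x,y,z)=\phi(xyzu)=-\omega(yzu,xu)$$
is a symmetric trilinear form on $\m$. By Lemma \ref{gauss}, it descends under $x\mapsto xu$ to a form with zero radical on the nonzero space $\Lambda_u/ku$.

Since $u\in Z$, the functional $vv'\mapsto\phi(v)\phi(v')$ vanishes on $\m\subseteq S^2V$. Apply it to $\ad x_1\cdots\ad x_6(u^2)$. By the Leibniz rule,
$$\sum_{S\subset\{1,\dots,6\},\ |S|=3}C(x_S)\,C(x_{S^c})=0 .$$
Choose $x$ with $\gamma=C(x,x,x)\ne0$. Taking all $x_i$ equal to $x$ gives $20\gamma^2=0$, so $p=5$. Taking two, and then three, of them equal to $y$ instead gives
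\begin{align*}
8\gamma\,C(x,y,y)+12\,C(x,x,y)^2&=0,\\
2\gamma\,C(y,y,y)+18\,C(x,x,y)\,C(x,y,y)&=0 .
\end{align*}
So the hyperplane $C(x,x,\cdot)=0$ lies in the radical of $C$. Therefore $\dim\Lambda_u=2$ and $\dim V=4$.

It remains to prove uniqueness. The vectors $u_i=x^iu$, $0\le i\le3$, form a basis adapted to the flag $ku\subset\Lambda_u\subset u^\perp\subset V$. Filter $S^2V$ by giving $u_iu_j$ the level $i+j$. The elements of level at most $l$ are those which raise the flag by at most $l-3$ steps. By Lemma \ref{gauss}, all of $\m$ has level at most $4$, and its part of level at most $3$ has codimension one.

On the associated graded space, $\ad x$ acts as the derivation $u_0\mapsto u_1\mapsto u_2\mapsto u_3\mapsto0$. This is injective in levels $0$ to $3$. Hence $\m$ has dimension one in each level from $0$ to $4$, and has the basis $(\ad x)^jc$, $0\le j\le4$.

The element $h=(\ad x)^3c=2u_0u_3+6u_1u_2$ preserves the flag. Its successive eigenvalues are $\gamma,-3\gamma,3\gamma,-\gamma$, that is, $\gamma,2\gamma,3\gamma,4\gamma$. Let $w_0=u,w_1,w_2,w_3$ be corresponding eigenvectors. Then $\omega(w_i,w_j)=0$ unless $i+j=3$. The eigenvalue of $\ad h$ on $w_iw_j$ is $(i+j+2)\gamma$, and these values distinguish the levels $0,\dots,4$. We may thus replace $x$ by its component in $\langle w_1w_3,w_2^2\rangle$, and rescale it so that $\gamma=1$.

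For the new $x$ we have $u_i\in kw_i$, $xu_3=0$ and $\omega(u_3,u_0)=\omega(u_1,u_2)=1$. These data determine $(V,\omega,\m)$ up to isomorphism. Example \ref{witt} satisfies the hypotheses, so it is this representation.
\end{demo}

\section{Irreducible representations}

\subsection{Highest weights}

Suppose now that $\m$ has no sandwich. We use the notation and the facts (F1)--(F3) of the Appendix. By Premet's theorem, $\m=\s+(\m\cap\dd)$ for a simply connected semisimple group $G$. When $p>0$ and $x\in\s$, the operator $x^p-x^{[p]}\in\fsp(V)$ commutes with $\m$ and so vanishes. Thus $V$ is a restricted $\g$-module.

Apply Lemma \ref{split} to $W_i$, with $\dd'=\m\cap\dd$. The operators $D''$ commute, so they have a common eigenvector and $\dim M=1$. Hence $W_i=L(\lambda_i)$, and $\m\cap\dd$ acts by scalars on each weight space. The $\g$-invariant bilinear forms on $W_i$ form a line, so $G$ preserves $\omega$.

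\begin{lem}\label{irr}
Either $\m=\bigoplus\fsp(W_i)$ and $Z=0$, or $V=L(\lambda)$ is irreducible and its highest weight vector lies in $Z$.
\end{lem}

\begin{demo}
Let $v_i$ be a highest weight vector of $W_i$. If $v_i\in Z$, the symplectic subspace $W_i$ contains a Lagrangian of $V$, so $W_i=V$.

Otherwise, for each $i$ there is a root $\alpha>0$ with $\omega(f_\alpha v_i,v_i)\ne0$, and so $2\lambda_i=\alpha$. The only dominant root which is twice a weight is the highest root of $C_r$, $r\ge1$. So $W_i$ is the defining module of an ideal $\fsp(W_i)$ of $\m$. By (F2), $\m$ is the sum of this ideal and its centraliser, and the centraliser acts trivially on $W_i$. As the $W_i$ are not isomorphic, these ideals are distinct. This is the first alternative.
\end{demo}

Assume the second alternative. Let $v$ and $v^*$ be highest and lowest weight vectors with $\omega(v,v^*)=1$, and put
$$\Phi_\lambda=\{\alpha>0:\ \langle\lambda,\alpha^\vee\rangle>0\}.$$
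The weight $\lambda$ is nonzero on each simple factor, because $\s$ acts faithfully. The stabiliser of $kv$ in $\g$ contains the Borel subalgebra, and it contains a simple $f_\alpha$ iff $\alpha\notin\Phi_\lambda$. By (F2),
$$\Lambda_v=kv\oplus\bigoplus_{\alpha\in\Phi_\lambda}kf_\alpha v,$$
with all summands nonzero. Since $V/\Lambda_v$ is dual to $\Lambda_v$,
\begin{equation}\label{weights}
\text{the weights of $V$, with multiplicity, are $\pm\lambda$ and $\pm(\lambda-\alpha)$, $\alpha\in\Phi_\lambda$.}
\end{equation}
The space $v^\perp/\Lambda_v$ has the weights $\alpha-\lambda$. By Lemma \ref{gauss} it is spanned by the vectors $f_\beta f_{\beta'}v$ with $\beta,\beta'\in\Phi_\lambda$. Hence
\begin{equation}\label{triple}
\text{for each $\alpha\in\Phi_\lambda$ there are $\beta,\beta'\in\Phi_\lambda$ with $\alpha+\beta+\beta'=2\lambda$.}
\end{equation}

We call $\lambda$ \emph{cominuscule} if each simple factor has exactly one simple root in $\Phi_\lambda$, and this root has coefficient one in the highest root of the factor.

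\begin{prop}\label{comin}
We have $\m=\g$, and $G$ has no factor of type $A_r$ with $r+1=0$ in $k$. Either $\lambda$ is cominuscule, or $(\m,V)$ is one of the representations \eqref{three}.
\end{prop}

\begin{demo}
Fix a simple factor with highest root $\theta$, and normalise $(\theta,\theta)=2$. Call $\langle\nu,\theta^\vee\rangle$ the degree of a weight $\nu$. Positive roots other than $\theta$ have degree $0$ or $1$. Roots of degree $1$ exist unless the factor is $A_1$, and they are permuted by $\beta\mapsto\theta-\beta$. Let $\ell\ge1$ be the degree of $\lambda$. By \eqref{triple}, $\ell\le3$.

If $\ell=3$, then \eqref{triple} gives $\Phi_\lambda=\{\theta\}$, and the factor is $A_1$.

Let $\ell=2$. The vector $f_\theta^2v$ is nonzero and orthogonal to $v$, so its weight $\lambda-2\theta$ is not $-\lambda$. By \eqref{weights}, $2\lambda=2\theta+\delta$ for some $\delta\in\Phi_\lambda$ of degree $0$. If $\beta$ is a root of degree $1$, then $|(\delta,\beta)|\le1$, so $(\lambda,\beta)>0$ and $\beta\in\Phi_\lambda$. Comparing degrees in \eqref{triple} shows that $\theta+\delta-\beta$ is a root of degree $1$. Replacing $\beta$ by $\theta-\beta$, we see that the set of roots of degree $1$ is stable under translation by $\delta$. It is thus empty, and the factor is again $A_1$.

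Let $\ell=1$. On this factor, $\lambda$ is a fundamental weight $\varpi_i$ such that $\alpha_i^\vee$ has coefficient one in $\theta^\vee$. If $\alpha_i$ is long, it has coefficient one in $\theta$, as required.

Write $V=V'\otimes V''$, where $V'=L(\varpi_i)$ and $V''$ is a module for the other factors. Let $V_0'$ be the degree zero part of $V'$, and let $t$ be the number of roots of degree $1$ in $\Phi_\lambda$. By \eqref{weights},
\begin{equation}\label{count}
\dim V_0'\cdot\dim V''=2t .
\end{equation}
The table lists, in Bourbaki's numbering, the self-dual case in type $A$ and all cases with $\alpha_i$ short.
$$
\begin{array}{l|c|c}
&t&\dim V_0'\\ \hline
(A_{2i-1},\varpi_i),\ i\ge2&2i-2&2\binom{2i-2}{i}\\
(B_r,\varpi_r),\ r\ge3&2r-2&2^{r-1}\\
(C_r,\varpi_1),\ r\ge2&2r-2&2r-2\\
(C_r,\varpi_i),\ 1<i<r&2r-i-1&>2^i\binom{r-1}{i}\\
(F_4,\varpi_4)&9&14\\
(G_2,\varpi_1)&3&3
\end{array}
$$
The bound in the fourth row counts the extremal weights of degree zero. It is strict because $\varpi_i-\varepsilon_1-\varepsilon_2$ is also a weight.

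In the first row, \eqref{count} gives $i\le3$. So the only possible factors of type $A$ are $A_1$, $A_3$ and $A_5$, and $\m=\g$ by (F2).

In the third row $\dim V''=2$, which makes $V$ orthogonal rather than symplectic. In the fourth row $\dim V_0'>2t$ unless $(r,i)=(3,2)$. In that case $\dim V''=1$, and $V\subset\Lambda^2k^6$ is again orthogonal. The fifth row contradicts \eqref{count}. The second and sixth rows give $B_5$ with $\dim V''=1$, and $B_3$ or $G_2$ with $\dim V''=2$. These are the representations \eqref{three}.
\end{demo}

\subsection{Construction of the quadratic covariant}

As in \cite{CS}, the covariant is obtained from the moment map by means of an invariant form on $\m$.

\begin{prop}\label{construct}
If $\lambda$ is cominuscule, then $(\m,V)$ is an SSR with $\mu^{-1}(0)=Z$.
\end{prop}

\begin{demo}
Choose a nondegenerate invariant symmetric form on each simple ideal of $\g$, and define an equivariant symmetric map $B$ by
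$$(B(u,w),x)=\omega(xu,w)\qquad\forall x\in\g .$$
Then $\mu^{-1}(0)=Z$, so $B(v,v)=B(v^*,v^*)=0$. The element $b=B(v,v^*)$ lies in ${\rm Lie}\,T$. Pairing it with $[e_\alpha,f_\alpha]$ gives
\begin{equation}\label{alphab}
\alpha(b)\,(e_\alpha,f_\alpha)=\langle\lambda,\alpha^\vee\rangle .
\end{equation}
On each factor, the right hand side is nonzero in $k$ for exactly one simple root. Rescale the forms so that $\alpha(b)=-1$ for these roots. Since $\lambda$ is cominuscule, $\alpha(b)=-1$ for all $\alpha\in\Phi_\lambda$. By \eqref{triple},
$$2bv=-3v,\qquad 2bv^*=3v^*.$$

For $\alpha\in\Phi_\lambda$, the scalar $\omega(f_\alpha v,e_\alpha v^*)=-\langle\lambda,\alpha^\vee\rangle$ is nonzero by \eqref{alphab}. So $v$, $v^*$ and the vectors $f_\alpha v$, $e_\alpha v^*$ form a basis of $V$. By equivariance,
\begin{align*}
B(f_\alpha v,v)&=0,& B(f_\alpha v,v^*)&=[f_\alpha,b]=-f_\alpha,\\
B(e_\alpha v^*,v^*)&=0,& B(e_\alpha v^*,v)&=[e_\alpha,b]=e_\alpha .
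\end{align*}
Consider the following case of \eqref{ssr}:
$$2B(u,v)v^*-2B(u,v^*)v=2u-\omega(u,v)v^*+\omega(u,v^*)v .$$
Both sides equal $3u$ when $u$ is $v$ or $v^*$, and both equal $2u$ when $u$ is $f_\alpha v$ or $e_\alpha v^*$. So it holds for all $u$.

Regard the last two arguments of \eqref{ssr} as an element of $V\otimes V$. The tensors for which \eqref{ssr} holds for all $u$ form a $\g$-submodule, and it contains $v\otimes v^*$. Applying the $e_\alpha$ shows that it contains $v\otimes V$. Applying the $f_\alpha$ then shows that it is $V\otimes V$.
\end{demo}

\subsection{Classification}

\begin{prop}\label{notcoiso}
In the representations \eqref{three} all nonzero orbits have dimension at least $n$, but some nonzero orbit is not coisotropic.
\end{prop}

\begin{demo}
The set of $[u]\in\mathbb P(V)$ with $\dim\g u<n$ is closed and $G$-stable. If it were nonempty it would contain the highest weight line $[v]$. But $\dim\g v=1+|\Phi_\lambda|$ is $16$, $8$ and $7$ in the three cases, and this equals $n$.

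Grade $\g$ and $V$ by degree with respect to the highest root $\theta$ of the factor $B_5$, $B_3$ or $G_2$. The vector $w=v+e_\theta v^*$ has degree $1$. Both of its summands are extremal weight vectors and lie in $Z$. Since $f_\theta e_\theta v^*=v^*$, we get $\omega(f_\theta w,w)=-2$.

The bracket $\g_{-1}\times\g_{-1}\to kf_\theta$ is nondegenerate. By \eqref{kks}, $\g_{-1}w$ is therefore a symplectic subspace of $V_0$, and it is the degree zero part of $\g w$. Its dimension is $14$, $6$ and $4$ in the three cases, while $\dim V_0$ is $16$, $8$ and $6$. Its orthogonal in $V_0$ is a nonzero symplectic subspace of $(\g w)^\perp$. So $\g w$ is not coisotropic.
\end{demo}

\begin{theo}\label{half}
Let $\m\subseteq\fsp(V)$ act irreducibly.

\noindent(i) All nonzero orbits have dimension at least $n$ iff $(\m,V)$ is an SSR, the Witt representation, or one of the representations \eqref{three}.

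\noindent(ii) All nonzero orbits are coisotropic iff $(\m,V)$ is an SSR or the Witt representation.
\end{theo}

\begin{demo}
Under either condition $(\m,V)$ is admissible. If $\m$ has a sandwich, apply Theorem \ref{sandwich}. If not, Lemma \ref{irr} leaves two cases. In the first, $\m=\fsp(V)$, which is an SSR with $B(u,u')=uu'$. In the second, apply Propositions \ref{comin} and \ref{construct}. The remaining assertions follow from the coisotropy of SSRs, Example \ref{witt} and Proposition \ref{notcoiso}.
\end{demo}

This proves part (a) of the main theorem.

\section{Reducible representations}

\subsection{Transitive linear Lie algebras}

The following statement is classical in characteristic zero.

\begin{prop}\label{trans}
Let $\h\subseteq\fgl(L)$ be a Lie subalgebra with $\h u=L$ for all $u\ne0$. Then $\h$ is $\fgl(L)$ or $\fsl(L)$, or it is $\fsp(L)$ or $\csp(L)=\fsp(L)\oplus k$ for a symplectic form on $L$.
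\end{prop}

\begin{demo}
We may assume $\dim L>1$. Adjoining the scalars does not change $[\h,\h]$, so we may also assume $k\subseteq\h$. We shall use the following remark twice:
\begin{equation}\label{nil}
\text{if $(\ad x)^j\h=0$ and $a$ is an eigenvalue of $x$, then $(x-a)^j=0$.}
\end{equation}
Indeed, if $xu=au$ and $y\in\h$, then $0=((\ad x)^jy)u=(x-a)^jyu$.

Let $c\in\h$ satisfy $[c,[c,y]]=\varphi(y)\in k$ for all $y\in\h$. By \eqref{nil} we can subtract a scalar from $c$ so that $c^3=0$. Let $j\le3$ be minimal with $c^j=0$. Then $0=[c^j,[c,y]]=j\varphi(y)c^{j-1}$, so $\varphi=0$. If $c\neq0$, the computation \eqref{kill} gives a nonzero $u$ with $c\,\h u=0$, which is absurd. Hence $\h/k$ has no sandwich, and $\s\subseteq\h/k\subseteq\Der\s$ by (F1).

By (F2), the map $\g\to\s$ lifts to a homomorphism $\rho:\g\to\h$. Suppose $D\in\h$ maps to $\bar D\in\dd$. Then $x\mapsto[D,\rho(x)]-\rho(\bar Dx)$ is scalar valued and vanishes on $[\g,\g]=\g$. It follows that $(\ad\rho(x))^4\h=0$ for every root vector $x$. This holds for every choice of maximal torus.

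By \eqref{nil}, some $c=\rho(x)-a$ satisfies $c^4=0$. Choose $h\in\g$ with $[h,x]=2x$, and let $j\le4$ be minimal with $c^j=0$. Then $0=[\rho(h),c^j]=2ja\,c^{j-1}$, so $a=0$. When $p>0$, the semilinear map $x\mapsto\rho(x)^p-\rho(x^{[p]})$ thus vanishes on the conjugates of root vectors. These span $\g$, so $\rho$ is restricted.

Lemma \ref{split} now gives $L=L(\lambda)\otimes M$, with $\lambda$ nonzero on every simple factor. The orbit of a decomposable tensor has dimension at most $\dim L(\lambda)+\dim M-1$, so $\dim M=1$. Transitivity at the highest weight vector shows that the lowest weight is $\lambda-\alpha$ for a root $\alpha$. So $G$ is simple, and $\alpha$ is the sum of the two nonzero dominant weights $\lambda$ and $-w_0\lambda$. The only such roots are $\varpi_1+\varpi_r$ in $A_r$ and $2\varpi_1$ in $C_r$. Hence the ideal $\rho(\g)$ of $\h$ is $\fsl(L)$ or $\fsp(L)$, and the result follows.
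\end{demo}

\subsection{Invariant Lagrangians}

\begin{theo}\label{reducible}
A reducible totally coisotropic representation belongs to the list in part (b) of the main theorem.
\end{theo}

\begin{demo}
Every nonzero submodule contains a nonzero orbit and so is coisotropic. If $L$ is a proper nonzero submodule, this applies to $L$ and to $L^\perp$. So $L$ is Lagrangian, and $\m u=L$ for all nonzero $u\in L$. The image $\h$ of $\m$ in $\fgl(L)$ is given by Proposition \ref{trans}. In each case $S^2L$ is an irreducible $\h$-module. Hence either $\m=\h\ltimes S^2L$, or $\m$ is the graph of a cocycle $\h\to S^2L$.

We check that $H^1(\h,S^2L)=0$. If $\h$ contains the identity, this holds because that central element acts invertibly. If $\h=\fsp(L)$, which includes $\fsl(2)$, then $S^2L$ is the adjoint module and all derivations are inner.

If $\h=\fsl(L)$ with $n\ge3$, each class has a representative which is invariant under the diagonal subalgebra. It suffices to show that no weight $\varepsilon_a+\varepsilon_b$ agrees on that subalgebra with a root or with zero. The difference of two such weights has integer coordinates in $[-3,1]$ with sum $-2$. Agreement would make these coordinates equal in $k$, hence equal in $\mathbb Z$. This is impossible for $n\ge3$.

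So in the cocycle case we can choose the splitting $V=L\oplus L^*$ with $\m=\h$. It remains to exclude $\fsp(L)$ for $n\ge2$ and $\csp(L)$ for $n\ge4$. Here $V=L\otimes k^2$, where $k^2$ carries a symmetric form with orthonormal basis $e,e'$, and the centre of $\csp(L)$ acts through $\fso(2)$. Let $0\ne u\in L$. The orthogonal of $\m(u\otimes e)$ contains $L\otimes e'$ in the first case and $u^\perp\otimes e'$ in the second. Neither subspace is isotropic.
\end{demo}

Together with Example \ref{redex}, this proves part (b) of the main theorem.

\section{Geometric consequences}

\subsection{Integration}

\begin{cor}
Let $(\m,V)$ be an SSR over a field $k$, not necessarily algebraically closed. Then $\m$ is the Lie algebra of a connected reductive $k$-subgroup of ${\rm Sp}(V)$.
\end{cor}

\begin{demo}
Let $N$ be the scheme-theoretic normaliser of $\m$ in ${\rm Sp}(V)$. It is defined over $k$, and its Lie algebra is the normaliser of $\m$ in $\fsp(V)$. We examine it over $\bar k$.

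If $V$ is irreducible there, then $\m=\g$ has only inner derivations and zero centraliser. So ${\rm Lie}\,N=\m$. As $N$ contains the image of $G$, which has dimension $\dim\m$, it is smooth and $N^\circ$ is that image.

Otherwise $\m$ is $\fgl(L)$ or $\fsl(L)$. It has no invariants in $S^2L$ or $S^2L^*$, so ${\rm Lie}\,N=\fgl(L)$. Again $N$ is smooth, with $N^\circ={\rm GL}(L)$. The required $k$-group is $N^\circ$ or its derived group.
\end{demo}

\subsection{Legendrian varieties cut out by quadrics}

A smooth subvariety $X\subset\mathbb P(V)$ is Legendrian if its cone $\hat X$ has Lagrangian tangent spaces away from $0$. The \emph{subadjoint} varieties are the nonempty varieties $\mathbb P(\mu^{-1}(0))$ attached to irreducible SSRs. The proof of the next result over $\mathbb C$ in \cite{Bu} begins by exponentiating the Hamiltonian vector fields of the quadrics. In characteristic $p$ that step is replaced by Theorem \ref{sandwich}.

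\begin{theo}
Let $k$ be algebraically closed. Let $X\subset\mathbb P(V)$ be a smooth connected closed Legendrian subvariety which is a scheme-theoretic intersection of quadrics and is not a linear subspace. Then the quadrics containing $X$ form an irreducible SSR, and $X$ is its subadjoint variety. In particular, $X$ is homogeneous under a semisimple group.
\end{theo}

\begin{demo}
Let $\m$ be the space of $x\in\fsp(V)$ for which $\omega(xv,v)$ vanishes on $\hat X$. By hypothesis $\hat X=Z$, and $T_v\hat X=(\m v)^\perp$ for nonzero $v\in\hat X$. So $\m v$ is Lagrangian, and $\m$ is a Lie algebra by \eqref{kks}. A nonzero invariant isotropic subspace would lie in $\hat X$ and have dimension $n$, so it would equal $\hat X$. Hence $(\m,V)$ is admissible, with $Z\ne0$.

The Witt algebra contains an element of rank one. In that case a linear form would vanish on $X$, and $\hat X$ would span a proper nonzero submodule of an irreducible module. So $\m$ has no sandwich. By Lemma \ref{irr} and Proposition \ref{comin}, $\m=\g$ and $V=L(\lambda)$. The closed $G$-orbit lies in $X$ and has dimension $|\Phi_\lambda|=n-1$, so it equals $X$.

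The algebras \eqref{three} are properly contained in the subalgebras $\fso(12)$, $\fsl(2)\oplus\fso(8)$ and $\fsl(2)\oplus\fso(7)$ of $\fsp(V)$ respectively. In each case the closed orbit of the larger group also has dimension $n-1$ and contains the closed $G$-orbit, so the two coincide. The moment map of the larger algebra vanishes on this orbit, because twice its highest weight is not a root. This contradicts the definition of $\m$. So $\lambda$ is cominuscule, and Proposition \ref{construct} applies.
\end{demo}

\section{Appendix}

We collect the facts on classical Lie algebras used above. Let $k$ be algebraically closed, and let $G$ be a simply connected semisimple group with maximal torus $T$ and root system $\Phi$. Let $e_\alpha,f_\alpha$ ($\alpha>0$) be Chevalley root vectors of $\g={\rm Lie}\,G$, and let $\s$ be the quotient of $\g$ by its centre. The abelian Lie algebra $\dd={\rm Hom}(\mathbb Z\Phi,k)$ acts on $\g$ and $\s$ by derivations: $\bar D$ acts on the root space of $\alpha$ by $\bar D(\alpha)$ and kills ${\rm Lie}\,T$. Conditions involving $p$ are void when $p=0$.

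\medskip\noindent
(F1) (Premet \cite{P1,P2}; see \cite[\S3.1]{PS}.) A Lie algebra without sandwiches is isomorphic to a subalgebra of $\Der\s$ containing $\s$, for some $G$. In characteristic zero this just says that it is semisimple.

\medskip\noindent
(F2) (See \cite{Se,vdK,BGP}.) The algebra $\g$ is perfect, $H^2(\g,k)=0$, and $\Der\s=\s+\dd$. A subalgebra containing the standard Borel subalgebra is generated by that subalgebra and the simple $f_\alpha$ it contains. If $G$ has no factor $A_r$ with $r+1=0$ in $k$, then $\g=\s=\Der\s$, and each simple ideal carries a nondegenerate $G$-invariant symmetric form.

\medskip\noindent
(F3) (Curtis; see \cite[II.3.15]{Ja}.) The irreducible restricted $\g$-modules are the simple $G$-modules $L(\lambda)$ with $0\le\langle\lambda,\alpha^\vee\rangle<p$ for all simple roots $\alpha$.

\begin{lem}\label{split}
Let $\rho:\g\to\fgl(W)$ be a restricted representation. Let $\dd'\subseteq\fgl(W)$ be a subspace such that each $D\in\dd'$ satisfies $[D,\rho(x)]=\rho(\bar Dx)$ for some $\bar D\in\dd$ and all $x\in\g$. Suppose $\rho(\g)+\dd'$ acts irreducibly. Then $W=L(\lambda)\otimes M$, with $\g$ acting on the first factor, and
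$$D=D'\otimes1+1\otimes D'',$$
where $D'$ acts on the $\nu$-weight space by $\bar D(\nu-\lambda)$.
\end{lem}

\begin{demo}
Choose an irreducible $\g$-submodule $L(\lambda)$ and put $M={\rm Hom}_\g(L(\lambda),W)$. On $L(\lambda)$ we have $[D',x]=\bar Dx$ for $x\in\g$. So for $\phi\in M$, the map $D''\phi:=D\phi-\phi D'$ again lies in $M$. The image of the natural injection $L(\lambda)\otimes M\to W$ is therefore stable under $\dd'$, and so equals $W$.
\end{demo}

\begin{thebibliography}{BGP}

\bibitem[BGP]{BGP} G. Benkart, T. Gregory and A. Premet, \emph{The recognition theorem for graded Lie algebras in prime characteristic}, Mem. Amer. Math. Soc. 197 (2009), no. 920.

\bibitem[Bu]{Bu} J. Buczy\'nski, \emph{Legendrian subvarieties of projective space}, Geom. Dedicata 118 (2006), 87--103; see also arXiv:math/0503528.

\bibitem[CS]{CS} M. Cahen and L. Schwachh\"ofer, \emph{Special symplectic connections}, J. Differential Geom. 83 (2009), 229--271.

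\bibitem[Fa]{Fa} J. R. Faulkner, \emph{A construction of Lie algebras from a class of ternary algebras}, Trans. Amer. Math. Soc. 155 (1971), 397--408.

\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[vdK]{vdK} W. van der Kallen, \emph{Infinitesimally central extensions of Chevalley groups}, Lecture Notes in Math. 356, Springer, 1973.

\bibitem[Kn]{Kn} F. Knop, \emph{Classification of multiplicity free symplectic representations}, J. Algebra 301 (2006), 531--553.

\bibitem[Ku]{Ku} M. I. Kuznetsov, \emph{The Melikyan algebras as Lie algebras of the type $G_2$}, Comm. Algebra 19 (1991), 1281--1312.

\bibitem[LM]{LM} J. M. Landsberg and L. Manivel, \emph{Legendrian varieties}, Asian J. Math. 11 (2007), 341--359.

\bibitem[Lo]{Lo} I. V. Losev, \emph{Coisotropic representations of reductive groups}, Trans. Moscow Math. Soc. 66 (2005), 143--168.

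\bibitem[Me]{Me} G. M. Melikyan, \emph{On simple Lie algebras of characteristic 5}, Uspekhi Mat. Nauk 35 (1980), no. 1, 203--204.

\bibitem[P1]{P1} A. A. Premet, \emph{Lie algebras without strong degeneration}, Mat. Sb. 129 (1986), 140--153.

\bibitem[P2]{P2} A. A. Premet, \emph{Inner ideals in modular Lie algebras}, Vestsi Akad. Navuk BSSR Ser. Fiz.-Mat. Navuk (1986), no. 5, 11--15.

\bibitem[PS]{PS} A. Premet and H. Strade, \emph{Classification of finite dimensional simple Lie algebras in prime characteristics}, Contemp. Math. 413 (2006), 185--214; arXiv:math/0601380.

\bibitem[Se]{Se} G. B. Seligman, \emph{Modular Lie algebras}, Springer, 1967.

\bibitem[SS]{SS} M. J. Slupinski and R. J. Stanton, \emph{The geometry of special symplectic representations}, arXiv:1210.4738. Statement numbers refer to this version.

\end{thebibliography}
\end{document}
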